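\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Rten}{R_{10}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A Short Construction of Subtraction-Free Circuits for Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subtraction-Free Circuits for Regular Matroids}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Hertrich, Kober, and Loho showed that the basis generating polynomial of a regular matroid on $n$ elements has uniform $(+,\times,/)$-circuits of size $O(n^3)$. We give a short proof, which also sharpens the bound to $O(n+r^3)$, where $r$ is the rank. The proof is an induction on the rank that uses Seymour's decomposition theorem in its plain form and treats $1$-, $2$-, and $3$-sums alike: one summand is replaced by at most three weights. Cographic summands are reduced to graphic ones by the observation that star-mesh transformations on both sides of a $3$-edge cut leave a planar graph.
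\end{abstract}

\section{Introduction}

Which polynomials can be evaluated efficiently without ever subtracting? Fomin, Grigoriev, and Koshevoy~\cite{FGK} studied this question in the model of \emph{$(+,\times,/)$-circuits}. One of their main examples is the spanning tree polynomial of a graph with $p$ vertices, for which they found circuits of size $O(p^3)$. Hertrich, Kober, and Loho~\cite{HKL} passed from graphs to regular matroids. For a matroid $M$, let $f_M(x):=\sum_B x^B$ be its \emph{basis generating polynomial}, where $B$ runs over the bases and $x^B:=\prod_{e\in B}x_e$. Their main theorem provides circuits of size $O(n^3)$ for $f_M$, constructible in polynomial time, whenever $M$ is regular and has $n$ elements.

\paragraph{Contribution.}
We give a simpler proof of this theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $M$ be a regular matroid of rank $r$ on $n\ge1$ elements. Then some $(+,\times,/)$-circuit of size $O(n+r^3)$, and hence of size $O(n^3)$, computes $f_M$. A polynomial-time algorithm with access to an independence oracle of $M$ outputs such a circuit.
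\end{theorem}

For the complete graph on $p$ vertices, Theorem~\ref{thm:main} recovers the bound $O(p^3)$ of~\cite{FGK}, whereas $n^3$ has order $p^6$.

\paragraph{Implications on neural networks.}
A $(+,\times,/)$-circuit can be tropicalized and then turned into a ReLU network, losing only a constant factor in size~\cite[Section~2.1]{HKL}. The improved bound therefore carries over.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the maximum weight $\max_B\sum_{e\in B}x_e$ of a basis is computed by a $(\max,+,-)$-circuit and by a ReLU network of size $O(n+r^3)$, both constructible in polynomial time.
\end{corollary}

\paragraph{Proof techniques.}
The proof in~\cite{HKL} locates a graphic summand in $M$ or its dual and removes its vertices one by one. To find this summand, it refines Seymour's decomposition by an analysis of $\Delta$-$Y$-exchanges, duals of $3$-sums, and $K_{3,3}$-minors. To remove a vertex, it extends the star-mesh transformation to matrices and applies Maurer's matrix-tree theorem~\cite{Maurer} to a totally unimodular representation. Two further constructions deal with $1$- and $2$-sums.

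We avoid all of these steps by strengthening the induction hypothesis. We represent $M$ over $\F$, prescribe a subspace $W$ of dimension at most two, and ask for a circuit that replaces the entire matroid by equivalent weights on the at most three nonzero vectors of $W$. In this form, the statement passes through an \emph{arbitrary} $1$-, $2$-, or $3$-sum, since $W$ always lies on one of the two sides. We collapse the other side onto the common subspace and then collapse what remains onto $W$. The base cases need only the star-mesh transformation for ordinary graphs. In the cographic case, it shrinks the graph to a minor of the triangular prism, which is planar, and so we are back in the graphic case.

Like~\cite{HKL}, we rely on Seymour's theorem and its algorithmic version. Apart from that, we use only Kirchhoff's matrix-tree theorem for graphs and textbook facts on binary representations and duality.

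\paragraph{Related work.}
To our knowledge, \cite{HKL} contains the only previous proof of the bound $O(n^3)$. Its structural statement on graphic summands is due to B\'erczi, M\'atrav\"olgyi, and Schwarcz~\cite{BMS}. The use of star-mesh transformations for subtraction-free computation comes from~\cite{FGK}, and Lemma~\ref{lem:starmesh} below is their procedure, stopped early. As in~\cite{HKL}, we pass to the dual matroid by inverting the weights.

Replacing a summand by weights on the connecting triangle is an established technique. Gr\"otschel and Truemper~\cite{GT} used it to optimize over cycles of binary matroids, and Goldberg and Jerrum~\cite{GJ} used it to approximate the ferromagnetic Ising partition function of regular matroids. Descriptions of the bases of a $3$-sum, closely related to Lemma~\ref{lem:glue}, appear in Aprile and Fiorini~\cite{AF} and, in terms of subspaces over $\F$, in Cox et al.~\cite[Section~12.3]{Cox}. Recently, Aprile~\cite{Aprile} obtained extended formulations of size $O(rn)$ for regular matroids from a new gadget for $3$-sums. He also bounds the cost of each piece in terms of its rank, and he suggests that smaller circuits should exist. What we add is the subtraction-free computation of the replacement weights by a single induction, with planarity settling the cographic case.

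\section{Preliminaries}

\subsection{Arithmetic circuits}

We work in the model of~\cite{HKL}. The inputs of a \emph{$(+,\times,/)$-circuit} are the variables $x_e$, and there are no constants. Every other gate adds, multiplies, or divides two earlier values, and the \emph{size} is the number of these gates. One gate $x_e/x_e$ supplies the constant $1$.

A \emph{weight} is either $0$ or a quotient of nonzero polynomials in the inputs with nonnegative coefficients. To \emph{compute} weights from given ones with $s$ \emph{operations} means to append at most $s$ gates to a circuit that already provides the given nonzero weights. Weights never cancel in a sum. Hence we know during the construction which weights are $0$, and we simply skip additions and multiplications involving them. We will only divide by nonzero weights.

\subsection{Matroid basics}

We follow the terminology of Oxley~\cite{Oxley}. Graphs may have loops and parallel edges, and we write $f_G$ for $f_{M(G)}$. The value $f_M(x)$ does not change if we delete a loop, or if we merge parallel elements and add their weights. Since the bases of the dual $M^*$ are the complements of the bases of $M$, nonzero weights satisfy
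\begin{equation}\label{eq:dual}
f_{M^*}(x)=x^{E(M)}\,f_M(1/x),
\end{equation}
where $1/x$ is taken coordinatewise.

\paragraph{Weighted vector spaces.}
All vector spaces are finite and over $\F$. We write $V^\times:=V\setminus\{0\}$ and denote the span of $J$ by $\spn J$. A set $N\subseteq V^\times$ is identified with the simple binary matroid that it represents. A \emph{weighting} $x$ of $V$ assigns a weight $x_v$ to each $v\in V^\times$. It is stored on its support $\supp(x)$ and is extended by zero to larger spaces. We put
\[
f_V(x):=\sum_{B\text{ basis of }V}x^B,
\]
where bases are unordered, so that $f_{\{0\}}=1$. Thus $f_V(x)\ne0$ if and only if $\supp(x)$ spans $V$. Moreover, $f_V(x)=f_N(x)$ for every spanning set $N\supseteq\supp(x)$.

\paragraph{Seymour's decomposition.}
Let $M_1,M_2$ be binary matroids whose ground sets meet in a set $S$ that is empty, a single non-loop element of both, or a triangle of both. Assume that $S$ contains no cocircuit of $M_i$ and that $|E(M_i)\setminus S|>|S|$ for $i=1,2$. Represent $M_i$ by vectors spanning a space $V_i$, such that the two representations agree on $S$ and $V_1\cap V_2=\spn S$. The vectors of all elements outside $S$ then represent the \emph{$1$-, $2$-, or $3$-sum} of $M_1$ and $M_2$, respectively.

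We call a matroid \emph{basic} if it is graphic, cographic, or isomorphic to $\Rten$. All we need to know about $\Rten$ is that it has ten elements and no triangle.

\begin{theorem}[Seymour~\cite{Seymour}; for the algorithm see~\cite{Truemper} and~{\cite[Chapter~20]{Schrijver}}]\label{thm:seymour}
A regular matroid that is not basic is a $1$-, $2$-, or $3$-sum of two regular matroids. Given a binary representation of a regular matroid, one can find in polynomial time such a sum, an isomorphism to $\Rten$, or a connected graph $G$ for which the matroid equals $M(G)$ or $M(G)^*$.
\end{theorem}

Let us spell this out for a regular, non-basic set $N\subseteq V^\times$ spanning $V$. Binary representations are unique up to linear isomorphism, so we may take the spaces $V_1,V_2$ above to be the spans of the two sides of $N$. The nonzero vectors of $U:=V_1\cap V_2$ are exactly those representing $S$. Each side consists of more than $|U^\times|$ distinct vectors, so $V_1\ne U\ne V_2$. Altogether:
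\begin{enumerate}[(S1)]
\item $V_1$ and $V_2$ are proper subspaces of $V$ with $N\subseteq V_1\cup V_2$, and $\dim U\le2$;
\item for $i=1,2$, the set $N_i:=(N\cap V_i)\cup U^\times$ spans $V_i$ and is regular, because it is $M_i$ up to parallel elements.
\end{enumerate}

\section{Replacing a summand by weights}

\begin{definition}
Let $x$ be a weighting of $V$ and let $W\subseteq V$ be a subspace. A \emph{reduction of $(V,x)$ to $W$} consists of a weight $c$ and a weighting $w$ of $W$ such that
\[
f_V(x+z)=c\cdot f_W(w+z),
\]
where $z=(z_t)_{t\in W^\times}$ are new indeterminates.
\end{definition}

For $W=\{0\}$, this just says $c=f_V(x)$. For another example, let $x$ be supported on a basis $\{a,b\}$ of $V=\F^2$ and let $W=\spn{a+b}$. Then $c=x_a+x_b$ and $w_{a+b}=x_ax_b/c$ form a reduction, which is the series law for conductances. The next lemma shows that a reduction stays valid when anything is attached along the subspace.

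\begin{lemma}\label{lem:glue}
Let $V=V_1+V_2$ and $U=V_1\cap V_2$, and let $(c,w)$ be a reduction of $(V_1,x)$ to $U$. Then, for indeterminates $y=(y_v)_{v\in V_2^\times}$,
\[
f_V(x+y)=c\cdot f_{V_2}(w+y).
\]
\end{lemma}
\begin{proof}
Both sides are linear combinations of the monomials $y^J$ with $J\subseteq V_2^\times$ independent. Fix such a $J$. The coefficient of $y^J$ in $f_V(x+y)$ is the sum of $x^I$ over all $I\subseteq V_1^\times$ that map bijectively onto a basis of $V/\spn J$. In $f_{V_2}(w+y)$, it is the sum of $w^I$ over all $I\subseteq U^\times$ that map bijectively onto a basis of $V_2/\spn J$.

If $U+\spn J\ne V_2$, then both sums are empty, since $(V_1+\spn J)\cap V_2=U+\spn J$. Otherwise, choose a basis $J'$ of $U\cap\spn J=V_1\cap\spn J$. The inclusions induce isomorphisms
\[
V_1/\spn{J'}\cong V/\spn J\qquad\text{and}\qquad U/\spn{J'}\cong V_2/\spn J.
\]
So the two sums are the coefficients of $z^{J'}$ in $f_{V_1}(x+z)$ and in $f_U(w+z)$, respectively. By assumption, the first is $c$ times the second.\qed
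\end{proof}

\section{Computing reductions}

\subsection{Proof of the main result}

\begin{proposition}\label{prop:reduce}
Let $x$ be a weighting of a space $V$ of dimension $r\ge1$, and let $W\subseteq V$ be a subspace with $\dim W\le2$. Suppose that $N:=\supp(x)\cup W^\times$ is regular and spans $V$. Then a reduction of $(V,x)$ to $W$ can be computed with $O(r^3)$ operations. Given $N$ and $W$, these operations can be listed in polynomial time.
\end{proposition}

We postpone the base cases to Section~\ref{sec:basic}, where we prove the following.

\begin{lemma}\label{lem:basic}
Proposition~\ref{prop:reduce} holds when $N$ is basic.
\end{lemma}

\begin{proof}[of Proposition~\ref{prop:reduce}]
We use induction on $r$. By Lemma~\ref{lem:basic}, we may assume that $N$ is not basic. Take $V_1,V_2,U,N_1,N_2$ as in (S1) and (S2). A subspace contained in the union of two subspaces lies in one of them, so we may assume $W\subseteq V_2$. Write $x=x_1+x_2$, where $x_2$ is supported in $V_2$ and $x_1$ is supported in $V_1\setminus V_2$.

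Every vector of $N$ outside $V_2$ lies in $\supp(x_1)$, and hence $\supp(x_1)\cup U^\times=N_1$. By (S2) and induction, we can compute a reduction $(c_1,w_1)$ of $(V_1,x_1)$ to $U$. Let $z$ be indeterminates on $W^\times$. Substituting $y=x_2+z$ in Lemma~\ref{lem:glue} gives
\[
f_V(x+z)=c_1\cdot f_{V_2}(w_1+x_2+z).
\]
The left-hand side is nonzero, so $\supp(w_1+x_2)\cup W^\times$ spans $V_2$. This set is contained in $N_2$ and is therefore regular. By induction, we can compute a reduction $(c_2,w)$ of $(V_2,w_1+x_2)$ to $W$. Then $(c_1c_2,w)$ is a reduction of $(V,x)$ to $W$.

Besides the two recursive calls, we used at most three additions for $w_1+x_2$ and one multiplication. Choose $K\ge1$ such that $Kr^3$ operations suffice in Lemma~\ref{lem:basic} and whenever $r\le3$. By (S1), the dimensions $r_i:=\dim V_i$ satisfy $1\le r_i\le r-1$ and $r_1+r_2\le r+2$. For $r\ge4$, convexity yields
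\[
r_1^3+r_2^3\le(r-1)^3+3^3\le r^3-4.
\]
Thus the number of operations is at most $Kr_1^3+Kr_2^3+4\le Kr^3$.

Each splitting contributes a multiplication, so there are $O(r^3)$ calls in total. The recursion has depth at most $r$, and each level adds at most three vectors. By Theorem~\ref{thm:seymour} and Lemma~\ref{lem:basic}, the total time is polynomial.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If $r=0$, then $f_M=1$. Otherwise, use the oracle to find a basis and its fundamental circuits. Since $M$ is binary, they give a representation of $M$ in $V=\F^r$. For $v\in V^\times$, let the weight of $v$ be the sum of the variables of all elements represented by $v$. This takes at most $n$ additions. Now apply Proposition~\ref{prop:reduce} with $W=\{0\}$. The resulting weight $c$ equals $f_M$, and we discard all gates on which it does not depend.\qed
\end{proof}

\subsection{The star-mesh transformation}

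We use the procedure of~\cite{FGK}, but spare the endpoints of a given edge set.

\begin{lemma}\label{lem:starmesh}
Let $G$ be a connected graph with $p$ vertices and $m$ edges, let $T\subseteq E(G)$, and let $x$ be nonzero weights on $E(G)\setminus T$. Let $R$ be the set of endpoints of $T$, or a single vertex if $T=\emptyset$. With $O(m+p^3)$ operations, we can compute a weight $c$, a connected graph $G'$ on $R$ with $T\subseteq E(G')$, and nonzero weights $x'$ on $E(G')\setminus T$ such that
\begin{enumerate}[(i)]
\item $f_G(x,z)=c\cdot f_{G'}(x',z)$ for indeterminates $z$ on $T$, and
\item $G'-T$ is simple, and each of its edges joins two vertices in the same component of $G-T$.
\end{enumerate}
\end{lemma}
\begin{proof}
First delete loops and merge parallel edges outside $T$. Then eliminate the vertices $v\notin R$ one at a time, as follows. Let $d$ be the total weight of the edges at $v$, which is nonzero by connectivity. Delete $v$. For every pair $u\ne u'$ of its neighbors, add $x_{uv}x_{u'v}/d$ to the weight of the edge $uu'$ outside $T$, creating this edge if necessary. This step takes $O(p^2)$ operations and keeps the graph connected. It neither touches $T$ nor joins different components of $G-T$.

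The new weighted Laplacian is the Schur complement of the old one with respect to the diagonal entry $d$ at $v$. By Kirchhoff's theorem, the spanning tree polynomial is the determinant of the Laplacian without the row and column of a fixed vertex of $R$. Hence the step divides this polynomial by $d$, and we take $c$ to be the product of all values $d$.\qed
\end{proof}

\subsection{Handling the basic matroids}\label{sec:basic}

\begin{proof}[of Lemma~\ref{lem:basic}]
The set $T:=W^\times$ is empty, a single element, or a triangle of $N$. We may assume that $x$ vanishes on $T$, because these weights can be added to $w$ at the end. Then $x$ is nonzero on $E:=N\setminus T$, and $f_V(x+z)=f_N(x,z)$.

\smallskip\noindent\emph{Graphic case.}
Let $N=M(G)$, where $G$ is connected and has $r+1$ vertices and $O(r^2)$ edges. Apply Lemma~\ref{lem:starmesh}. Since $T$ forms a complete graph on $R$, every edge of $G'-T$ is parallel to an edge of $T$. For $t\in T$, let $w_t$ be the weight of the edge parallel to $t$, or $0$ if there is none. Then $f_{G'}(x',z)=f_W(w+z)$, so $(c,w)$ is a reduction. Except for the count of edges, this argument does not require $G$ to be simple.

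\smallskip\noindent\emph{Cographic case.}
Let $N=M(G)^*$, where $G$ is connected and has $p$ vertices and $m=r+p-1$ edges. Since $N$ is simple, every cut of $G$ has at least three edges. Hence $p=1$ or $m\ge3p/2$, which gives $p\le2r$ and $m\le3r$. Apply Lemma~\ref{lem:starmesh} to $G$ and $T$ with the weights $1/x$, using $O(r^3)$ operations.

We claim that $G'$ is planar and has at most nine edges. This is clear if $|T|\le1$. Otherwise, $T$ is a $3$-edge cut of $G$. By~(ii), the graph $G'$ consists of $T$ and two simple graphs, one on the at most three endpoints on each side of the cut. So $G'$ is a minor of the \emph{prism}, that is, of two triangles joined by a perfect matching: contract triangle edges where endpoints of $T$ coincide, and delete superfluous edges. The prism is planar and has nine edges, which proves the claim.

Let $H$ be a planar dual of $G'$, so that $M(H)=M(G')^*$, and put $E':=E(G')\setminus T$. Using \eqref{eq:dual}, then~(i), and then \eqref{eq:dual} again, we obtain
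\begin{align*}
f_N(x,z)&=x^Ez^T f_G(1/x,1/z)\\
&=c\,x^Ez^T f_{G'}(x',1/z)\\
&=c\,x^E(x')^{E'}\cdot f_H(1/x',z).
\end{align*}
A set $J\subseteq T$ is independent in $N$, or in $M(H)$, exactly if $z^J$ divides a monomial of the respective polynomial in $z$. Hence $T$ has the same independent subsets in both matroids, and so it is empty, a non-loop edge, or a triangle of $H$. With $O(1)$ operations, the graphic case now yields $c'$ and $w$ such that $f_H(1/x',z)=c'f_W(w+z)$. Thus $(c\,c'x^E(x')^{E'},w)$ is a reduction.

\smallskip\noindent\emph{The case $N\cong\Rten$.}
Here $|T|\le1$, as there is no triangle. If $T=\emptyset$, take $c=f_N(x)$. If $T=\{t\}$, write $f_N(x,z)=a+cz_t$ and take $w_t=a/c$, where $c\ne0$ because $t$ is not a loop. Both $a$ and $c$ are sums of boundedly many products of weights, so $O(1)$ operations suffice.

\smallskip
In all cases, Theorem~\ref{thm:seymour} supplies the graph or the isomorphism, and the remaining steps are explicit and take polynomial time.\qed
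\end{proof}

\section{Generalization to MFMC matroids}

The result of~\cite{HKL} also covers the minor-closed class of \emph{MFMC matroids}, which are built from regular matroids and the Fano matroid $F_7$ by $1$- and $2$-sums. The same induction applies to them.

\begin{corollary}
Theorem~\ref{thm:main} remains true for MFMC matroids.
\end{corollary}
\begin{proof}
It suffices to prove Proposition~\ref{prop:reduce} for MFMC sets $N$ and $\dim W\le1$. If $N$ is a $1$- or $2$-sum, then such a sum can be found in polynomial time~\cite{Truemper}. Its summands are minors of $N$ and $\dim U\le1$, so the induction step goes through unchanged. Otherwise, $N$ is regular, which we have already dealt with, or it is $F_7$, which we treat like $\Rten$.\qed
\end{proof}

\end{document}
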